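\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Types of $2$-elementary lattices]{Hyperbolic $2$-elementary lattices of elliptic, parabolic and hyperbolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in all ranks, the even hyperbolic $2$-elementary lattices which have a generalized Weyl vector, and find the type of each. We also compute the symmetry groups of the fundamental polyhedra of the three nonreflective K3 lattices on the line $r+a=22$.
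\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a hyperbolic lattice, for instance the Picard lattice of a K3 surface. Let $P$ be a fundamental polyhedron of the full reflection group $W_r(S)$, and let $G(S)\simeq O^+(S)/W_r(S)$ be the stabilizer of $P$. The vectors with finite $G(S)$-orbit form a subspace $E(S)\subset S\otimes\bQ$, whose nonzero elements are the \emph{generalized Weyl vectors}. When they exist, Nikulin \cite{Nik00} distinguishes three cases:

\smallskip
(1) \emph{Elliptic type}: $G(S)$ is finite, i.e.\ $S$ is reflective in the usual sense.

(2) \emph{Parabolic type}: $G(S)$ is infinite and $E(S)$ contains an isotropic line.

(3) \emph{Hyperbolic type}: $E(S)$ is nonzero and definite.
\smallskip

An even hyperbolic $2$-elementary lattice is determined by its invariants $(r,a,\delta)$. Alexeev \cite[Thm.~1.1]{Ale} proved that the lattices on the line $r+a=22$ are of elliptic type, except for $(17,5,1)$, $(18,4,1)$ and $(19,3,1)$. He also listed lattices of elliptic type off this line, and suggested that his list may be complete \cite[Thm.~1.5, Rem.~3.1]{Ale}. We give the complete answer for all three types.

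\begin{theorem}\label{thm1}
Let $S=(r,a,\delta)$ be an even hyperbolic $2$-elementary lattice.
\begin{enumerate}
\item $S$ is of elliptic type iff $r\le16$, or $S=(r,r,1)$ with $r\le20$, or $S=(18,a,0)$ with $a\ne8,10$, or $S$ is one of
\[(17,1,1),\ (19,1,1),\ (20,2,1),\ (22,2,0),\ (22,20,0).\]
\item $S$ is of parabolic type iff it is one of
\[(17,3,1),\ (18,2,1),\ (18,8,0),\ (18,10,0),\ (26,0,0),\ (26,26,0).\]
\item $S$ is of hyperbolic type iff $\delta=1$ and $(r,a)$ is one of the $16$ pairs
\[\begin{array}{c|c|c|c|c|c|c}
r&17&18&19&20&21&22\\\hline
a&5,7,13,15&4,6,14,16&3,5,17&4,18&3,21&22
\end{array}\]
\item In all other cases $E(S)=0$.
\end{enumerate}
\end{theorem}

For Alexeev's three nonreflective lattices we also describe the groups.

\begin{theorem}\label{thm2}
One has
\begin{align*}
G(17,5,1)&\simeq(S_4\times S_3)*_{S_3\times S_3}(S_3\wr S_2),\\
G(19,3,1)&\simeq(S_3\times S_2)*_{S_2\times S_2}(S_2\wr S_2).
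\end{align*}
The group $G(18,4,1)$ has a subgroup of index $2$ which maps onto $S_5$, with kernel the braid group of two unordered points on the Petersen graph.
\end{theorem}

Part (1) of Theorem~\ref{thm1} contains two lattices, $(16,8,1)$ and $(16,10,1)$, which are not among those listed in \cite{Ale}. This part should also be recoverable from the unpublished computer lists of Kirschmer and Scharlau \cite{KS}, with which I have not compared it. Those lists concern only the elliptic type. The examples in (2) are due to Nikulin, Alexeev--Engel, Borcherds and Conway. For the three lattices of Theorem~\ref{thm2}, generalized Weyl vectors are provided by the fixed curves of Nikulin's involution \cite{Nik81}. Borcherds \cite{Bor87} described $G(r,r,1)$ for $21\le r\le24$.

The main new results are the classification in (3), most of whose lattices are not Picard lattices of complex K3 surfaces, and the vanishing in (4). For arbitrary lattices the problem remains open; see \cite{Nik00} for rank $3$ and \cite{GMM} for its analogue with $W_2$ in place of $W_r$.

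Section~\ref{sec:not} fixes the notation and recalls four Coxeter diagrams. Section~\ref{sec:tools} contains the general tools. We construct generalized Weyl vectors in Section~\ref{sec:yes} and rule them out in Section~\ref{sec:no}. Section~\ref{sec:K3} proves Theorem~\ref{thm2}, using only Sections~\ref{sec:not} and~\ref{sec:tools}.

\section{Definitions and notations}\label{sec:not}

Our sign is opposite to that of \cite{Ale}: hyperbolic lattices have signature $(r-1,1)$ and root lattices are positive definite. We assume $r\ge3$, since the $2$-elementary even lattices of smaller rank have finite isometry groups. A root is a primitive vector of positive norm whose reflection preserves the lattice. In an even $2$-elementary lattice the roots are \emph{short}, of norm $2$, or \emph{long}, of norm $4$ and divisibility $2$. The short roots generate $W_2$. The lattice $D_4$ has root system $F_4$.

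By \cite{Nik79}, the lattice $(r,a,\delta)$ is unique, and it exists iff:
\begin{itemize}
\item $0\le a\le r$ and $a\equiv r\pmod2$;
\item $\delta=0$ if $a=0$, or if $a=2$ and $r\equiv6\pmod8$;
\item $r\equiv1,3\pmod8$ if $a=1$;
\item when $\delta=0$, $r\equiv2\pmod4$, and $r\equiv2\pmod8$ if $a\in\{0,r\}$.
\end{itemize}
We use this freely to split off direct summands.

The lattice $S^\dag=S^*(2)$ has the same isometry group as $S$. If $\delta=0$ then $S^\dag=(r,r-a,0)$. If $\delta=1$ then $S^\dag$ is odd, and for $r$ even its even sublattice is
\[S^\circ=(r,\,r+2-a,\,\delta'),\qquad\delta'=0\iff r\equiv2\pmod4.\]
One has $O(S)\subset O(S^\circ)$. Equality holds if $4\mid r$, because then $S^{\circ\circ}\simeq S$. In general,
\begin{equation}\label{eq:incl}
O(S)\subset O(L)\text{ of finite index}\quad\Longrightarrow\quad E(S)\subset E(L),
\end{equation}
since for chambers $P_L\subset P_S$ the group $G(L)\cap O(S)$ preserves $P_S$.

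We need the Coxeter diagrams of four lattices of elliptic type.

\subsection*{$(18,4,0)$} See \cite[Secs.~3, 4]{Ale}. The short simple roots correspond to the vertices and edges of $K_{4,4}$. They form its subdivision $K_{4,4}^{(2)}$, and $G=S_4\wr S_2$. The long simple roots $\alpha_g$, $g\in S_4$, are orthogonal to the $8$ vertex roots, and $\alpha_g\cdot\alpha_h=2\operatorname{fix}(g^{-1}h)-4$. The simple edges between them form two copies of $K_{4,4,4}$, one on each coset of the alternating group.

\subsection*{$(20,2,1)$} See \cite{Vin83} and \cite[Sec.~3]{Ale}. The short simple roots of divisibility $1$ form the subdivision $\Pi^{(2)}$ of the Petersen graph $\Pi$, and $G=S_5$.

\subsection*{$(22,2,0)$} See \cite{Bor87,DK}. The short simple roots form the incidence graph of the $21$ points and $21$ lines of $\mathbb P^2(\bF_4)$. The long ones correspond to the $168$ hyperovals. Each has product $-2$ with six points and six lines and is orthogonal to the other short simple roots. Two hyperovals are joined by a simple edge iff they share three points, so each has $40$ such neighbors.

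\subsection*{$(18,6,0)$} By \cite{Bor00} there are $64+896$ simple roots. To write them down, take orthogonal vectors $e_z$ of norm $2$, $z\in\bF_2^4$, and isotropic vectors $v,v'$ orthogonal to them with $v\cdot v'=-2$. Consider
\begin{equation}\label{eq:960}
\tfrac12v\pm e_z,\qquad\tfrac12v'+\tfrac14\sum(-1)^{l(z)}e_z,\qquad v+v'+\tfrac12\sum(-1)^{q(z)}e_z,
\end{equation}
where $l$ is one of the $32$ affine functions and $q$ is one of the $896$ quadratic functions with nondegenerate polar form. Call the first two families \emph{left} and \emph{right}. They span $U\oplus M$, where $M=v^\perp/v$ is $A_1^{16}$ glued by the first order Reed--Muller code. This is $(18,6,0)$.

Since $\sum(-1)^{q+l}=\pm4$, the vectors of the third family have product $0$ or $-2$ with all left and right roots, so they are long roots. Vinberg's algorithm started at $v$ produces the left roots, then $|M/A_1^{16}|=32$ short roots, which are the right ones, and at the next step it accepts the third family. So \eqref{eq:960} lists all the simple roots. Among the short roots, simple edges only join left to right.

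\section{Faces, cusps and mirrors}\label{sec:tools}

In this section the lattices are $2$-elementary, possibly odd.

\begin{definition}
A \emph{face} of $S$ is the orthogonal complement $K^\perp$ of a positive direct summand $K$ of rank $1$, or of a root subsystem $K$ of type $B_2$ or $D_4$. We write $K_\bQ$ for the rational span of $K$.
\end{definition}

Our faces will come from direct summands of $S=(r,a,\delta)$, as follows. In the last column the face is taken in $S^\dag$ and then dualized back.
\begin{equation}\label{eq:faces}
\begin{array}{c|cccc}
\text{summand}&A_1&D_4&E_8&E_8(2)\\\hline
K&A_1&B_2&D_4&D_4\\
K^\perp&(r{-}1,a{-}1,*)&(r{-}2,a,1)&(r{-}4,a{+}2,\delta)&(r{-}4,a{-}6,\delta)
\end{array}
\end{equation}
For the elliptic type the next lemma goes back to Bugaenko and Borcherds; see \cite{Bug,All06}.

\begin{lemma}\label{lem:face}
Let $K^\perp$ be a face of $S$, and let $P$ be a chamber meeting $K^\perp\otimes\mathbb R$ in a set of full dimension. Then a finite index subgroup of $G(K^\perp)$ embeds in $G(S)$, and for a suitable chamber of $K^\perp$
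\[E(S)\subset K_\bQ\oplus E(K^\perp).\]
\end{lemma}
\begin{proof}
Let $\beta$ be a root whose projection $\beta'$ to $K^\perp\otimes\bQ$ has positive norm. The roots in $K_\bQ+\bQ\beta$ form a finite root system. Either it contains a multiple of $\beta'$, or its Weyl group contains $-1$, or it is $D_5\supset D_4$. (The generator of a rank $1$ summand lies in no $A_2$.) In each case some element of the Weyl group preserves $K_\bQ$ and negates $\beta'$. So the mirrors of $S$ cut out mirrors of $K^\perp$, and $P$ contains a chamber $P'$ of $K^\perp$.

A finite index subgroup of the stabilizer of $P'$ extends to $S$ by the identity on $K$. It permutes the finitely many chambers containing $P'$, so a further finite index subgroup preserves $P$. Both claims follow.
\end{proof}

\begin{corollary}\label{cor:two}
Let $S=S_0\oplus N_1\oplus N_2$, where $N_1,N_2$ are summands from \eqref{eq:faces}, not both $A_1$. If both corresponding faces have $E=0$ then $E(S)=0$.
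\end{corollary}
\begin{proof}
Every root in $N_1\oplus N_2$ lies in one of the summands. Take $P$ containing a general point of the hyperbolic space of $S_0$. Its simple roots include bases of the root systems of $N_1$ and $N_2$, and we choose $K_1,K_2$ to be subdiagrams of these. Then $E(S)\subset K_{1,\bQ}\cap K_{2,\bQ}=0$.
\end{proof}

If $E(S)$ contains a nonzero vector of norm $\le0$ then $G(S)$ is virtually abelian. Thus $E(S)$ is positive definite whenever $G(S)$ contains a nonabelian free group.

\begin{lemma}\label{lem:cusp}
\begin{enumerate}
\item Let $v\in S$ be an isotropic vector in the closure of $P$. Suppose that $u\in v^\perp\setminus\bQ v$ is orthogonal to all roots in $v^\perp$. Then $E(S)$ is orthogonal to $v$ and $u$.
\item Let $S=U\oplus M$ with $E(S)$ positive definite. Suppose that the roots of $M$ do not span $M\otimes\bQ$, and that every component of their root system is $A_2$, $A_4$, $A_6$ or, if $M$ is even, $A_1(2)$ or $A_2(2)$. Then $E(S)$ maps isometrically onto the span of an $O(M)$-invariant set of components.
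\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Eichler transvection defined by $v$ and a suitable multiple of $u$ lies in $O(S)$ and fixes all roots in $v^\perp$, so it preserves $P$. It is unipotent, so it fixes $E(S)$ pointwise. Its fixed space is $\la v,u\ra^\perp$.

(2) Let $v\in U$ be primitive isotropic. By (1), $E(S)$ embeds in the span of the roots of $M=v^\perp/v$, equivariantly for the stabilizer $G_v\subset G(S)$. Every isometry fixing $v$ gives an element of $G_v$ after composition with reflections fixing $v$. Let the $i$-th component have rank $\ell_i-1$; note that $\ell_i$ is prime. For $\mu\in M$ let $\phi_i(\mu)\in\bZ/\ell_i$ be the class of its projection in the weight lattice modulo the root lattice. If $\mu^2$ is even, the transvection defined by $\mu$ gives an element of $G_v$ rotating the $i$-th affine diagram by $\phi_i(\mu)$ steps.

We claim that each $\phi_i$ and each pair $(\phi_i,\phi_j)$ is surjective. At an odd prime $M$ is unimodular, so a failure gives a proper even overlattice, inside $M$, of the sum of at most two components. The only possibilities are $E_8\supset A_4^2$ and $D_4\supset A_2\oplus A_2(2)$, and both have extra roots. A failure at $2$ puts $\alpha/4$ or $(\alpha+\alpha')/4$ in $M^*$, for orthogonal long roots $\alpha,\alpha'$. Doubling gives a vector of norm $1$ or an extra root, which is impossible.

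Hence the spans of the components are irreducible, pairwise nonisomorphic $\bQ[G_v]$-modules, and $E(S)$ is a sum of some of them. The elements of $G_v$ coming from $O(M)$ give the invariance.
\end{proof}

The tiling in the next proof is the geometric form of Brink's theorem \cite{Bri,All13}.

\begin{proposition}\label{prop:mirror}
Let $L$ be even with $\delta=0$, or $L=(20,2,1)$. Let $\alpha$ be a short simple root of divisibility $1$, let $S=\alpha^\perp$, and let $\Delta$ be the component of $\alpha$ in the graph of simple edges of the Coxeter diagram.
\begin{enumerate}
\item $G(S)$ acts on the universal cover of $\Delta$, and there is an exact sequence
\[1\to\pi_1(\Delta)\to G(S)\to\operatorname{Stab}_{G(L)}(\Delta)\to1.\]
\item There are subspaces $E_\beta\subset\beta^\perp\otimes\bQ$, $\beta\in\Delta$, with $E_\alpha=E(S)$, such that for each edge $\beta\gamma$ the map $T(y)=y-(y\cdot\gamma)(\beta+\gamma)$ sends $E_\beta$ onto $E_\gamma$.
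\item If $\beta_0,\dots,\beta_{n-1}\in\Delta$, $n\ge3$, form a diagram $\widetilde A_{n-1}$ in this cyclic order, then $E_{\beta_0}$ is orthogonal to $\sum\beta_i$ and to $\sum_{i=1}^{n-1}(n-2i)\beta_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
The discriminant form of $S$ is that of $L$ plus a summand $\la-\frac12\ra$, whose generator is glued to $\alpha/2$. If $\delta=0$, this generator is the characteristic element. For $L=(20,2,1)$, whose form is $\la\frac12\ra^2$, it is the only element of norm $-\frac12$. Hence $O(S)$ is the stabilizer of $\alpha$ in $O(L)$, and the roots of $S$ are the roots of $L$ orthogonal to $\alpha$.

The chamber $P_S$ is tiled by facets of the chambers $wP_L$ having $\alpha$ as a simple root. Label such a tile by the simple root $\beta=w^{-1}\alpha$ of $P_L$. Its wall corresponding to a simple root $\gamma$ lies on a mirror of $S$ unless $\beta,\gamma$ form an $A_2$. In that case the next tile belongs to $w(s_\beta s_\gamma)^{-1}P_L$ and has label $\gamma$. In a finite root system of rank $3$ every root is orthogonal to another one, so the interior of $P_S$ contains no strata of codimension $2$. Thus the dual graph of the tiling is a tree, which covers $\Delta$. The subgroup $G(S)\cap W_r(L)$ is simply transitive on the tiles with a given label. If $g\in G(L)$ preserves $\Delta$ and $wP_L$ carries a tile with label $g\alpha$, then $wg\in G(S)$. This proves (1).

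For (2) put $E_\beta=w^{-1}E(S)$ and note that $T=s_\beta s_\gamma$ on $\beta^\perp$. Part (3) is Lemma~\ref{lem:cusp}(1) for $\beta_0^\perp$, with $v,u$ the two given sums.
\end{proof}

The following definition abstracts the properties of half the fixed locus of a K3 involution \cite{Nik81}.

\begin{definition}
Let $L$ be even and contain short roots, and let $P_2$ be a chamber of $W_2(L)$. A vector $x\in L\otimes\bQ$ is \emph{alternating} if $x\cdot\beta=\pm1$ for all simple roots $\beta$ of $P_2$, with opposite signs on any two simple roots whose product is $-1$.
\end{definition}

\begin{lemma}\label{lem:alt}
An alternating vector $x$ has a finite orbit under the stabilizer of $P_2$; in particular $x\in E(L)$. If $\alpha^2=2$ and $\alpha^\perp$ contains short roots, then $\alpha^\perp$ has an alternating vector of norm $x^2-\frac12$.
\end{lemma}
\begin{proof}
Since $O(L)$ acts irreducibly, the simple roots of $P_2$ span $L\otimes\bQ$. So there are only finitely many alternating vectors, which gives the first claim.

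We may assume that $\alpha$ is simple. Tile a chamber of $W_2(\alpha^\perp)$ as in the last proof, with $W_2$ in place of $W_r$. Put $x_\beta=x-\frac12(x\cdot\beta)\beta$. Along an edge $\beta\gamma$, the relation $x\cdot\gamma=-x\cdot\beta$ gives $Tx_\beta=x_\gamma$. So $x'=wx_\beta$ is the same for all tiles.

Every simple root of $\alpha^\perp$ has the form $w\eta$, for some tile and some simple root $\eta\perp\beta$ of $P_2$. Then $x'\cdot w\eta=x\cdot\eta=\pm1$. Suppose that two simple roots of $\alpha^\perp$ have product $-1$. The short roots of $L$ through a general point of their common face form a system of rank $3$ containing $A_1A_2$, hence equal to it. So both roots come from one tile, and their signs are opposite.
\end{proof}

\section{Lattices with generalized Weyl vectors}\label{sec:yes}

We show that the lattices listed in Theorem~\ref{thm1}(1)--(3) have the stated types.

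\subsection*{Parabolic type}
For $(17,3,1)$ and $(18,2,1)$ the group $G$ is infinite by \cite[Thm.~3.6]{AE}. It fixes the class of the genus $1$ curve in the fixed locus of the involution \cite{Nik81}. Next, $(26,0,0)=U\oplus\Lambda$ and $(18,8,0)=U\oplus B$, where $\Lambda$ is the Leech lattice and $B$ is the Barnes--Wall lattice of rank $16$. Neither $\Lambda$ nor $B$ has roots, and $G$ is the stabilizer of a primitive isotropic $\rho\in U$, by \cite[Ch.~27]{CS} and \cite{Bor90}. By Lemma~\ref{lem:cusp}(1), $E=\bQ\rho$ in these cases. The other two lattices are their duals.

\subsection*{Elliptic type}
The listed lattices with $r\ge17$, and $(16,a,1)$ for $a=2,4,6$, are reflective; see \cite[Thm.~1.5]{Ale}. The lattice $(16,8,1)$ is a $B_2$-face of $(18,8,0)=U\oplus D_4^4$. No root is orthogonal to $\rho$, so the projection of $\rho$ to this face has negative norm. By Lemma~\ref{lem:face} it has a finite orbit, so $G(16,8,1)$ is finite. The duality $S\mapsto S^\circ$ gives the other lattices of rank $16$. A lattice $S$ of smaller rank is an iterated face of $S\oplus A_1^{16-r}$.

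\subsection*{Hyperbolic type}
We first check that $G$ contains a nonabelian free group. Apply Proposition~\ref{prop:mirror}(1) to $(18,4,0)$, $(18,6,0)$, $(22,2,0)$, to their duals, and to $(20,2,1)$. The complements have
\[(r,a)=(17,5),\ (17,7),\ (21,3);\quad(17,15),\ (17,13),\ (21,21);\quad(19,3).\]
In each case $\pi_1(\Delta)$ has rank at least $2$, by Section~\ref{sec:not}. For the long roots \eqref{eq:960}, note that $q,q'$ are joined by a simple edge iff $q+q'$ has weight $6$. Choosing the polar form of $q'$ so that that of $q+q'$ is nondegenerate gives $16$ neighbors of $q$. The lattice $(18,4,1)$ is treated in Section~\ref{sec:K3}. The other eight lattices are obtained from these eight by adding copies of $A_1$, so Lemma~\ref{lem:face} applies.

It remains to show that $E\ne0$. Consider the vectors
\[\begin{array}{c|ccc}
L&(18,4,0)&(18,6,0)&(22,2,0)\\\hline
x&\frac12\sum\text{vertices}&v-v'&\frac17(\sum\text{points}-\sum\text{lines})\\
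x^2&4&4&6
\end{array}\]
Each is orthogonal to the long simple roots of $P$ and has product $\pm1$ with the short ones, with opposite signs along simple edges. The chamber $P_2$ is the union of the translates of $P$ by the group generated by the long simple reflections \cite{Vin83}, and this group fixes $x$. Two simple roots of $P_2$ forming an $A_2$ are simple for a single translate of $P$. So $x$ is alternating.

Taking complements of roots of divisibility $1$ in Lemma~\ref{lem:alt}, we get alternating vectors in $(21,3,1)$, $(20,4,1)$, $(19,5,1)$, $(18,6,1)$ and $(17,7,1)$. Their norms are $\frac{11}2,5,\frac92,4,\frac72$. Removing a summand $A_1$ then gives alternating vectors in $(19,3,1)$, $(18,4,1)$ and $(17,5,1)$.

If $S$ is $(22,22,1)$, $(20,18,1)$, $(18,16,1)$ or $(18,14,1)$, then $S^\circ$ is $(22,2,0)$, $(20,4,1)$, $(18,4,0)$ or $(18,6,0)$. Since $W_2(S^\circ)\subset O(S)\subset O(S^\circ)$, the group $G(S)$ preserves a chamber of $W_2(S^\circ)$. So the alternating vector $x$ lies in $E(S^\dag)$. The last four lattices are the $A_1$-faces of these, defined by a vector $e\in S^\dag$ of norm $1$. If $x=te$ then $x\cdot\beta=\pm1$ forces $|t|\le1$, whereas $x^2\ge4$. Hence $x$ has a nonzero projection to $e^\perp$, and we conclude by Lemma~\ref{lem:face}.

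\smallskip
For later use we find $E$ exactly in two cases.

\begin{lemma}\label{lem:dim}
$\dim E(17,15,1)=8$, and $E(17,7,1)$ is spanned by an alternating vector of norm $\frac72$.
\end{lemma}
\begin{proof}
In the first case $\Delta=K_{4,4,4}$, and every edge lies in a triangle. By Proposition~\ref{prop:mirror}(3), $E_\beta$ is orthogonal to the neighbors of $\beta$. By (2), all the $E_\beta$ then coincide, so they lie in $\Delta^\perp$. Conversely $\pi_1(\Delta)$ fixes $\Delta^\perp$. The matrix $(2\operatorname{fix}(g^{-1}h)-4)$ on the alternating group has rank $1+3^2=10$, so $\dim\Delta^\perp=8$.

In the second case let $\alpha$ be a left root in \eqref{eq:960} and $y\in E_\alpha$. Any two of the $16$ neighbors of $\alpha$ lie on an $\widetilde A_3$ through $\alpha$. So does each of the $30$ left roots orthogonal to $\alpha$. By (3), $y$ has one and the same product $c$ with the former, and product $-2c$ with the latter. These roots and $\alpha$ span the space, so $\dim E_\alpha\le1$.
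\end{proof}

\section{Lattices without generalized Weyl vectors}\label{sec:no}

The lattices not listed in Theorem~\ref{thm1}(1)--(3) form the set $Z$ given by
\begin{align*}
\delta=1:&\quad r\ge17,\quad r+a\ge26,\quad2r-a\ge23;\\
\delta=0:&\quad r\ge22,\quad r+a\ge26,\quad2r-a\ge26,\quad(r,a)\ne(26,0),(26,26).
\end{align*}
We first prove $E=0$ for the $14$ lattices of $Z$ on the lines $r+a=26$ and $2r-a=23$. For seven of them we use the following criterion.

\begin{lemma}\label{lem:irr}
Suppose that $G(S)$ is infinite, that $h\in S\otimes\bQ$ has negative norm and is orthogonal to no root, and that the stabilizer of $h$ is irreducible on $h^\perp$. Then $E(S)=0$.
\end{lemma}
\begin{proof}
The stabilizer preserves the chamber containing $h$, and hence $E(S)$. If $E(S)\ne0$ then it contains $h$ or $h^\perp$, and either makes $G(S)$ finite.
\end{proof}

\subsection*{$(17,9,1)$, $(17,11,1)$}
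The lattice $B^*$ has integral norms and minimum $2$. The subgroup $2^{1+8}\subset O(B)$ is irreducible on $B\otimes\bQ$ and acts trivially on $B/2B^*$; see \cite{Gri}. Choose $\lambda\in B$ of norm $6$ and put $B'=\{y\in B:y\cdot\lambda\text{ even}\}$. This lattice is invariant under $2^{1+8}$, and it is $2$-elementary with $a=10$, $\delta=1$. The norms in $B'^*\setminus B^*=\lambda/2+B^*$ are not integers, so $B'$ has no roots. Our lattices are $\la-2\ra\oplus B$ and $\la-2\ra\oplus B'$, and we take $h$ in the first summand.

To see that $G$ is infinite, write $(18,6,0)=U\oplus M$, where $M$ has root system $A_9A_4(2)B_3$ \cite[Sec.~3]{Ale}. The diagrams of $(18,8,0)=U(2)\oplus M$ and $(18,10,0)=U\oplus M^\dag$ contain cycles $\widetilde A_9$ and $\widetilde A_4$ of short roots. So Proposition~\ref{prop:mirror}(1) applies.

\subsection*{$(25,1,1)$, $(24,2,1)$, $(23,3,1)$, $(22,4,1)$, $(23,23,1)$}
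Here $G$ is infinite: for $r\ge23$ by \cite{Ess}, and for $(22,4,1)$ because of the face $(21,3,1)$. The simple roots of $U\oplus\Lambda$ are the roots having product $-1$ with $\rho$, and they correspond to the points of $\Lambda$. Take the subdiagrams $J=A_1,A_1^2,A_1^3,A_1^4,A_3$ respectively. Then $J^\perp=S$, except that in the last case $J^\perp$ is the even sublattice of $S^\dag$, which has the same isometry group. Let $h$ be the projection of $\rho$ to $J^\perp\otimes\bQ$.

The pointwise stabilizers of these sets of Leech points contain $Co_0$, $Co_2$, $U_6(2)$, $2^9{:}M_{21}$ and $HS$ \cite[Ch.~10]{CS}. They act on $h^\perp$ by their irreducible representations of dimensions $24,23,22,21,22$. (The fourth is monomial, with $21$ distinct sign characters permuted transitively.)

A root orthogonal to $h$ would give a root of $U\oplus\Lambda$ orthogonal to $\rho$, which is impossible. This is clear for norm $2$. A long root $w$ for $J=A_1^j$ gives the root $(w+\alpha-\alpha')/2$ for some $\alpha,\alpha'\in J$. For $J=A_3=D_3$, a vector $e\in S^\dag$ of norm $1$ gives the root $e+(0,0,1)$, which is orthogonal to $\rho$ because the Weyl vector of $D_3$ is $(2,1,0)$. So Lemma~\ref{lem:irr} applies.

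\smallskip
Each of the other seven lattices has a face of hyperbolic type. So its space $E$ is positive definite, and we may use Lemma~\ref{lem:cusp}(2).

\subsection*{$(18,8,1)$, $(19,7,1)$, $(21,5,1)$, $(19,15,1)$, $(20,6,1)$}
Let $N$ be the Niemeier lattice $A_2^{12}$, glued by the ternary Golay code. Fix a root of $A_2$ and let $\alpha_1,\dots,\alpha_{12}$ be its copies. For a set $I$ of $j$ coordinates let $M_I$ be the orthogonal complement of the $\alpha_i$, $i\in I$. Then $U\oplus M_I=(26-j,j,1)$, and the stabilizer of $I$ in $2.M_{12}$ acts on $M_I$.

The short roots of $M_I$ form $A_2^{12-j}$. A long root is orthogonal to them, so it has the form $w=\sum_{i\in I}c_i\omega_i$. Here $\omega_i\perp\alpha_i$ is a weight of norm $\frac23$, the vector $(c_i)$ reduces to a codeword, and $\sum c_i^2=6$. So $(c_i)$ is supported on a hexad $H\subset I$. Conversely such a $w$ is a root, since $\frac12(w+\sum_{i\in H}\alpha_i)\in N$. Thus there is one pair of long roots for each hexad in $I$.

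\emph{$(18,8,1)$.} The face $(17,7,1)$ gives $\dim E\le2$. For $j=8$ the root system is $A_2^4A_1(2)^4$, and the stabilizer of $I$ is transitive on the components of each kind. So $E=0$.

\emph{$(19,7,1)$.} The $B_2$-face $(17,7,1)$ gives $\dim E\le3$. For $j=7$ the root system is $A_2^5A_1(2)$, with the $A_2$'s permuted transitively. If $E\ne0$, it is therefore a line mapping onto the span of the long root $w$. By the proof of Lemma~\ref{lem:cusp}, some element of $G$ interchanges the simple roots $w$ and $2v-w$. So $E$ is spanned by $y=w-v$, which has norm $4$ and divisibility $1$.

By Lemmas~\ref{lem:face} and~\ref{lem:dim} we can write $y=\kappa+cx$, where $x$ is alternating of norm $\frac72$ and $\kappa$ lies in the projection $\bZ^2$ of $D_4$ to the span of $B_2$. Pairing with a simple root of the face gives $c\in\bZ$. Then $4=\kappa^2+\frac72c^2$ forces $c=0$. So $y$ is a vector of norm $4$ in the summand $D_4$ and has divisibility $2$, a contradiction.

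\emph{$(21,5,1)$.} For $j=5$ the components $A_2^7$ fall into orbits of sizes $1$ and $6$. So $E\simeq A_2^n\otimes\bQ$ with $n\in\{0,1,6,7\}$. For a second cusp, take the complement of five roots in distinct components of the Niemeier lattice $A_4^6$. It has no long roots, since one would give a root of the Niemeier lattice meeting two components. So its root system is $A_2^5A_4$, and the $A_2$'s are permuted transitively. The determinant of $E$ excludes $A_4$, so $n\in\{0,5\}$. Hence $n=0$.

\emph{$(19,15,1)$.} The $B_2$-face $(17,15,1)$ gives $\dim E\le10$. Let $I$ be a hexad, with long root $w$. The class of $w/2$ is characteristic, so $M_I+\bZ w/2=\la1\ra\oplus M$ with $U\oplus M=S^\dag$. The roots of $M$ give reflections of $M_I$ fixing $w$, so they form $A_2^6$. These components are permuted transitively, and so $E=0$.

\emph{$(20,6,1)$.} The lattice $S^\circ=(20,16,1)$ has the face $(19,15,1)$, so $\dim E\le1$. A set $I$ of size $6$ which is not a hexad gives the root system $A_2^6$. So $\dim E$ is even, and $E=0$.

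\subsection*{$(22,4,0)$, $(21,19,1)$}
Let $M'$ be the complement of $D_4$ in a Niemeier lattice, and let $z\in M'\setminus2M'^*$ have norm $4$. Put $M=\{y\in M':y\cdot z\text{ even}\}$. Then $M^*=M'^*+\bZ z/2$ and $U\oplus M=(22,4,0)$. The long roots of $M$ are those of $M'$ and the vectors of norm $4$ in $z+2M'^*$. We make two choices; see \cite[Ch.~16]{CS} for the glue codes.

(i) In $A_5^4D_4$ take $z=(\omega_1,\omega_1,\omega_1,\omega_3)$, where the $\omega_i$ are now fundamental weights, of norms $\frac56$ and $\frac32$. The short roots of $M$ form $A_4^3A_2^2$. A long root is orthogonal to them, so its four components are odd multiples of those of $z$. Its norm is $4$ and its product with $z$ is even, so it is $\pm z$. The root system is $A_4^3A_2^2A_1(2)$. The $3$-part of the glue is the tetracode $\{(s,s+t,s+2t,t)\}$, so the cyclic shift of the first three coordinates preserves $M$ and $z$.

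(ii) In $A_7^2D_5^2$ take $D_4$ in the last component, and let $e$ be a unit vector orthogonal to it there. Take $z=(\omega_1,\omega_1,\sigma,e)$ with $\sigma$ a spinor weight; the norms are $\frac78,\frac78,\frac54,1$. The short roots form $A_6^2A_4$. A long root other than $\pm2e$ has the form $(\pm\omega_1,\pm\omega_1,\pm\sigma,\pm e)$, and its product with $z$ is an integer only if the first three signs agree. So the long roots are $\pm2e$, $\pm z$, $\pm(z-2e)$, and the root system is $A_6^2A_4A_2(2)$.

By (i), $E\otimes\bQ_7$ contains a unimodular lattice of full rank. This excludes the components $A_6$ in (ii), since the discriminant forms of $A_6$ and $A_6^2$ are anisotropic. Hence $\dim E\le6$, which excludes $A_4^3$ in (i). The determinant then excludes $A_4$ in (ii). If $E\ne0$, it follows that $E\simeq A_2(2)\otimes\bQ$ by (ii) and $E\simeq A_2\otimes\bQ$ by (i). These spaces are not isometric, since $2$ is not a norm from $\bQ(\sqrt{-3})$. So $E(22,4,0)=0$.

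In both cases $M+\bZ z/2=\la1\ra\oplus M_0$ with $U\oplus M_0=(21,19,1)^\dag$. The root systems of $M_0$ are $A_4^3A_2^2$ and $A_6^2A_4$, and the same comparison gives $E(21,19,1)=0$.

\subsection*{The remaining lattices}
\begin{proof}[Proof of Thm.~\ref{thm1}]
By Section~\ref{sec:yes} it suffices to show $E(S)=0$ for $S\in Z$. We use induction on $r$, and may assume $r+a\ge28$ and $2r-a\ge24$.

\emph{Suppose that $\delta=0$ or $4\mid r$.} Replacing $S$ by $S^\dag$ or $S^\circ$, which preserves $Z$, we may assume that $a\le r/2+1$, and still that $r+a\ge28$. If $a\le4$, split off $E_8^2$. If $a\ge6$, split off $D_4^2$. The faces \eqref{eq:faces} lie in $Z$, and Corollary~\ref{cor:two} applies.

\emph{Suppose that $\delta=1$ and $r\equiv2\pmod4$.} Then $S^\circ\in Z$ and \eqref{eq:incl} applies, unless $S$ is $(18,10,1)$, $(18,12,1)$ or $(26,2,1)$. For these three, \eqref{eq:incl} puts $E(S)$ in the isotropic line $\bQ\rho$. Their $A_1$-faces lie in $Z$, so $E(S)$ also lies in a positive line. Hence it is zero.

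\emph{Suppose that $r$ is odd}, so that $r\ge19$ and $2r-a\ge25$. Split off
\begin{itemize}
\item $E_8^2$ if $a\le5$;
\item $A_1\oplus D_4$ if $7\le a<r$ and $2r-a\ge27$;
\item $A_1\oplus E_8(2)$ if $r\ge21$ and either $a=r$ or $2r-a=25$.
\end{itemize}
We choose the remaining summand with $\delta=1$. Again the faces lie in $Z$, and Corollary~\ref{cor:two} applies.

The only lattice left is $(19,13,1)=U(2)\oplus A_1\oplus B'$. Let $\alpha$ generate $A_1$ and let $v\in U(2)$ be primitive isotropic. Since $B'$ has no roots, $\alpha$ and $v-\alpha$ are simple roots of one chamber. Each spans a direct summand with complement $(18,12,1)$. So $E(S)\subset\bQ\alpha\cap\bQ(v-\alpha)=0$.
\end{proof}

\section{Applications to K3 lattices}\label{sec:K3}

For a K3 surface $X$ with a $2$-elementary Picard lattice $S$, the group $\operatorname{Aut}X$ agrees up to finite groups with $O^+(S)/W_2(S)=W(\Gamma_4)\rtimes G(S)$, where $\Gamma_4$ is the diagram of the long simple roots \cite[Sec.~4]{Ale}. By Theorem~\ref{thm1}, the factor $G(S)$ is virtually abelian except for the three lattices of Theorem~\ref{thm2}.

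\begin{proof}[Proof of Thm.~\ref{thm2}]
For $(17,5,1)$ and $(19,3,1)$ apply Proposition~\ref{prop:mirror} to $L=(18,4,0)$ and $L=(20,2,1)$. The group $G(L)$ acts on $\Delta=K_{4,4}^{(2)}$, resp.\ $\Pi^{(2)}$, transitively on the edges and without inversions. So $G(S)$ acts on the covering tree with quotient a segment and with the same stabilizers. This gives the two amalgams.

Now let $L=(20,2,1)$ and $S=J^\perp$, where $J=\{\alpha,\beta\}$ is a pair of nonadjacent vertices of $\Pi^{(2)}$. Then $S=(18,4,1)$, with discriminant form $\la\frac12\ra^2\oplus\la-\frac12\ra^2$. This form has exactly two orthogonal pairs of elements of norm $-\frac12$. They are interchanged by $O^+(S)$, which maps onto the isometry group of the form \cite{Nik79}. The stabilizer of the pair glued to $\alpha/2,\beta/2$ thus has index $2$, and it is identified with the stabilizer of $J$ in $O^+(L)$.

The form has two elements of norm $1$. It follows that a root $w$ of $S$ is either a root of $L$, or is such that $(w-\alpha-\beta)/2$ is a root of $L$ forming an $A_3$ with $J$. In both cases its reflection is induced by an element of $W_r(L)$ preserving $J$. We obtain a subgroup $G_0\subset G(S)$ of index $2$ and a homomorphism $G_0\to G(L)=S_5$.

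As in Proposition~\ref{prop:mirror}, the chamber $P_S$ is tiled by faces of chambers of $L$, now labeled by pairs of nonadjacent vertices of $\Pi^{(2)}$. The strata of a tile correspond to the elliptic subdiagrams containing its label. Such a stratum lies on no mirror of $S$ iff the diagram is $A_1A_1$, $A_2A_1$ or $A_2A_2$. Indeed, any other contains a root orthogonal to both roots of the label, or a root forming an $A_3$ with them.

So the dual complex of the tiling is the universal cover of the square complex $X$ whose cells are the induced subgraphs of $\Pi^{(2)}$ of these three types. The kernel of $G_0\to S_5$ is the deck group, and the map is onto because $X$ is connected.

The complex $X$ contains the space $X_0$ of unordered pairs of points lying in disjoint closed cells of $\Pi$. It is obtained from $X_0$ by attaching one square along two adjacent sides for each pair of adjacent edges of $\Pi$, so it collapses onto $X_0$. Since $\Pi$ is a simple graph, $X_0$ is a deformation retract of the configuration space of two unordered points on $\Pi$ \cite{Abr}. This proves the theorem.

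Finally, fix one point at a vertex $p$ and move the other. This gives a nonabelian free subgroup, as needed in Section~\ref{sec:yes}, because $\pi_1(\Pi\setminus p)$ has rank $4$ and injects into $\pi_1(\Pi)$.
\end{proof}

\end{document}
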